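\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ti}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\vk}{\varkappa}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Remainders for Spherical Schr\"odinger Operators]{Sharp Remainders in the Spectral Asymptotics of Perturbed Spherical Schr\"odinger Operators}
\author{Claude}
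\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the remainder in the high energy asymptotics of the spectral function of a perturbed Bessel operator. This is done for all $l\ge-\frac12$ and under the hypothesis used by Kostenko and Teschl to obtain the leading term. We find an explicit second term, and a necessary and sufficient condition for each rate of convergence up to the best possible one. In particular, we characterize the potentials for which the remainder has the sharp order $\lam^{l+1}$, and we find the optimal constant. A two-term formula for the singular Weyl function follows.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the high energy behavior of the spectral data of the perturbed spherical Schr\"odinger (or Bessel) operator
\be\label{eq:tau}
\tau=-\frac{d^2}{dx^2}+\frac{l(l+1)}{x^2}+q(x),\qquad l\ge-\frac12,\qquad 0<x<b\le\infty.
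\ee
The potential $q\in L^1_{\mathrm{loc}}(0,b)$ is real, and our only other assumption is that
\be\label{q:hyp}
\begin{cases} x\,q(x), & l>-\frac12,\\ x\log(x)\,q(x), & l=-\frac12,\end{cases}
\qquad\text{is integrable near } x=0.
\ee
For $l=\frac{n-3}{2}$ the operator describes $-\Delta+q(|x|)$ on radial functions in $\R^n$. In that case \eqref{q:hyp} is the Kato condition at the origin, and the spectral function $\rho$ of $\tau$ is, up to normalization, the kernel of the spectral projection at that point.

Kostenko and Teschl \cite[Thm.~2.1]{kt} proved that $\rho$ and the singular Weyl function $m$ are asymptotic to their unperturbed counterparts:
\be\label{eq:kt}
\rho(\lam)=\rho_l(\lam)(1+o(1)),\qquad m(z)-g(z)=m_l(z)(1+o(1)),
\ee
where $g$ is real entire and $\rho_l$ is a multiple of $\lam^{l+3/2}$. One-term formulas of this kind are now well understood. For strings with a singular endpoint we refer to Kasahara, Watanabe, and Kotani \cite{kas,kw,kot}, and for canonical systems to \cite{ekt}.

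Less is known about the remainder. For $l=0$ and $q$ integrable at the origin, remainder estimates go back to Levitan \cite{lev} and Marchenko \cite{mar}. For singular potentials the closest results concern the pointwise Weyl law on manifolds, whose sharp form corresponds to
\be\label{eq:sharp}
\rho(\lam)=\rho_l(\lam)+O(\lam^{l+1}).
\ee
In dimension three, Frank and Sabin \cite{fs} showed that the sharp law holds for Kato class potentials once an additional term, given by an infinite series, is included. They also gave a sufficient condition for the unmodified law, which at the center of a radial potential reads $q\in L^1$. Huang and Zhang \cite{hz} showed that $L^n$ is sufficient in dimension $n$. The law fails for $|x|^{\gam-2}$ with $0<\gam<1$ \cite{fs,hz2}. These papers are not restricted to radial potentials, but their conditions involve only the absolute value of the potential and are not necessary. As far as we know, a criterion for \eqref{eq:sharp} was not available for any $l$.

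We will prove that, under \eqref{q:hyp} alone, \eqref{eq:sharp} holds \emph{if and only if}
\be\label{eq:crit}
\int_0^c x\,q(x)\big(J_{l+\frac12}Y_{l+\frac12}+J_{l+\frac32}Y_{l+\frac32}\big)(kx)\,dx=O(k^{-1}),\qquad k\to\infty,
\ee
where $c>0$ is small and fixed. Thus the first Born term decides the question, however slowly the absolute bounds for the higher terms may decay. This is a consequence of a two-term formula which is valid for all $q$ in \eqref{q:hyp}, characterizes every slower rate as well, and comes with the optimal constant.

The main difficulty is to control the nonlinear terms by the linear one rather than by $|q|$. We use the familiar factorization of $\tau$ (cf.\ \cite{ahm}) to pass to a Dirac system with a coefficient $a$. The Fourier transform of each dyadic piece of $a$ admits two bounds. One comes from inverting the linear term, and the other comes from \eqref{q:hyp}. Their product has exactly the size needed for the quadratic terms.

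The paper is arranged as follows. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:proof} the proof of the two-term formula. In Section~\ref{sec:q} we derive the criterion \eqref{eq:crit} and treat potentials of one sign and some examples. Section~\ref{sec:m} deals with the Weyl function. A Tauberian lemma and the required facts on Bessel functions are given in two appendices.

\section{Asymptotics of the spectral function and the Weyl function}\label{sec:main}

Throughout we set
\[
\nu=l+\frac12,\qquad \mu=l+\frac32,\qquad C_l=\frac{\sqrt\pi}{2^{l+1}\Gamma(\mu)},
\]
\[
(j_1,j_2)(s)=\sqrt{\tfrac{\pi s}{2}}\,\big(J_\nu(s),J_\mu(s)\big),\qquad (y_1,y_2)(s)=\sqrt{\tfrac{\pi s}{2}}\,\big(Y_\nu(s),Y_\mu(s)\big).
\]
Let $H$ be the self-adjoint realization of $\tau$ in $L^2(0,b)$ with the Friedrichs condition at $0$ (if $l<\frac12$) and any separated condition at $b$ (if one is needed). We do not assume that $H$ is semibounded. Let $\phi(z,x)$ be the solution of $\tau u=zu$ with $x^{-l-1}\phi(z,x)\to1$ as $x\to0$. Let $\theta(z,x)$ be a solution which is real entire in $z$ and has Wronskian $W(\theta,\phi)=1$. The singular Weyl function is defined by requiring that $\theta+m\phi$ be square integrable near $b$ and satisfy the boundary condition there. For $q=0$ and $b=\infty$ one has $\rho_l(\lam)=\frac{C_l^2}{\pi\mu}\max(\lam,0)^\mu$ and
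\[
m_l(z)=\begin{cases}-C_l^2(-z)^\nu/\sin(\pi\nu),&\nu\notin\N_0,\\ -\pi^{-1}C_l^2z^\nu\log(-z),&\nu\in\N_0.\end{cases}
\]

By a \emph{cut-off potential} we mean a potential on $(0,\infty)$ which satisfies \eqref{q:hyp} and vanishes for large $x$. We will use the following facts from \cite[Sects.~2, 3, 5 and App.~B]{kt} (see also \cite{kst}).
\begin{enumerate}
\item[(a)] The map $f\mapsto\int_0^b f(x)\phi(\lam,x)dx$ is unitary from $L^2(0,b)$ onto $L^2(\R,d\rho)$ and turns $H$ into multiplication by $\lam$. For some $N\in\N$ we have $\int_\R(1+\lam^2)^{-N-1}d\rho<\infty$, and $m$ differs by a real entire function from
\[
(1+z^2)^N\int_\R\Big(\frac1{\lam-z}-\frac{\lam}{1+\lam^2}\Big)\frac{d\rho(\lam)}{(1+\lam^2)^N}.
\]
\item[(b)] If $d<b$, or if $d=b$ is a regular endpoint, then uniformly for $x\in(0,d]$ we have $|\phi(k^2,x)|\le Cx^{l+1}\E^{|\im k|x}$, and $C_lk^{l+1}\phi(k^2,x)=j_1(kx)+o(1)$ as $k\to+\infty$.
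\item[(c)] If two potentials agree near $0$ and the same $\theta$ is used there, then their Weyl functions differ by $O(\E^{-\eps\sqrt{|z|}})$ in each nonreal sector, for some $\eps>0$.
\item[(d)] For a cut-off potential, $H$ is bounded from below. Its Green function at $z=-\kappa^2$ is $O(\kappa^{-1}\E^{-\kappa|x-y|})$ as $\kappa\to\infty$, locally uniformly in $x,y>0$. On $(0,\infty)$ we have $d\rho=|F(\sqrt\lam)|^{-2}d\rho_l$, where the normalized Jost function satisfies $F(k)\to1$ as $k\to\infty$. If $C_lk^{l+1}\phi(k^2,x)=\alpha j_1(kx)+\beta y_1(kx)$ for large $x$, then $|F(k)|^2=\alpha^2+\beta^2$.
\end{enumerate}

Put $w(x)=x^{-l-1}\phi(0,x)$ and fix $c<\min(1,b)$ such that $w>0$ on $[0,c]$. Let $a=w'/w$ on $(0,c)$ and $a=0$ on $[c,\infty)$. We have $(x^{2\nu+1}w')'=x^{2\nu+1}qw$. Hence $x^{2\nu+1}w'$ has a limit at $0$, and this limit is zero because $w$ is bounded. Therefore, on $(0,c)$,
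\be\label{eq:a}
a(x)=\frac{1}{x^{2\nu+1}w(x)}\int_0^xt^{2\nu+1}q(t)w(t)dt,\qquad q=a'+\frac{2\nu+1}{x}a+a^2 .
\ee
Together with \eqref{q:hyp} this gives $xa(x)\to0$ as $x\to0$ and $a,\,xa'\in L^1(0,c)$. Our second term will be
\be\label{eq:L}
L(k)=2\int_0^\infty a(x)Z(kx)\,dx,\qquad Z(s)=-\pi\mu J_\mu(s)Y_\mu(s).
\ee
By dominated convergence, $L$ is bounded and tends to $0$ at infinity. A different choice of $c$ changes it by $O(k^{-2})$.

A positive function $h$ on $[1,\infty)$ will be called a \emph{rate} if $h(k)$ is nonincreasing and $kh(k)$ is nondecreasing. Examples are $k^{-\gam}$ with $0\le\gam\le1$, and
\be\label{eq:Lstar}
L^*(k)=\frac1k+\sup_{\xi>0}\,\min\Big(1,\frac\xi k\Big)|L(\xi)|.
\ee
Note that $L^*(k)\to0$, and that for any rate $h$ we have $L=O(h)$ if and only if $L^*=O(h)$. Finally, for $d<b$ let $\rho_d$ be the spectral function of the cut-off potential $q\one_{(0,d)}$.

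\begin{theorem}\label{th:main}
Suppose $l\ge-\frac12$ and $q$ satisfies \eqref{q:hyp}. Then
\be\label{eq:main}
\frac{\rho(k^2)}{\rho_l(k^2)}=1-L(k)+o\big(L^*(k)\big)+R(k),\qquad k\to+\infty,
\ee
where $R(k)=(\rho(k^2)-\rho_c(k^2))/\rho_l(k^2)$ satisfies
\be\label{eq:R}
\limsup_{k\to\infty}k|R(k)|\le\frac{\pi\mu}{b},
\ee
with equality if $b$ is a regular endpoint. Moreover, for every rate $h$,
\be\label{eq:iff}
\rho(k^2)=\rho_l(k^2)\big(1+O(h(k))\big)\quad\Longleftrightarrow\quad L(k)=O(h(k)).
\ee
\end{theorem}

Here $1/b=0$ if $b=\infty$. For the fastest rate $h(k)=1/k$ we can replace $L$ by an expression which is linear in $q$, namely
\be\label{eq:B}
B(k)=\int_0^cxq(x)K(kx)\,dx,\qquad K=-\frac{\pi\mu}{2l+2}\big(J_\nu Y_\nu+J_\mu Y_\mu\big).
\ee

\begin{theorem}\label{th:sharp}
Suppose $l\ge-\frac12$ and $q$ satisfies \eqref{q:hyp}. Then $\rho(\lam)=\rho_l(\lam)+O(\lam^{l+1})$ if and only if $B(k)=O(k^{-1})$. In this case
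\[
\limsup_{\lam\to\infty}\lam^{-l-1}\big|\rho(\lam)-\rho_l(\lam)\big(1-B(\sqrt\lam)\big)\big|\le\frac{C_l^2}{b},
\]
with equality if $b$ is a regular endpoint.
\end{theorem}

For slower rates $L$ cannot be replaced by $B$ (see Remark~\ref{rem:nonlin}). To state the result for the Weyl function, put $S_n(z,\lam)=z^n\lam^{-n}(\lam-z)^{-1}$.

\begin{theorem}\label{th:m}
Suppose $q$ satisfies \eqref{q:hyp}, and let $h$ be a rate with $L=O(h)$, for instance $h=L^*$. Let $n\in\N_0$ be minimal with $\int_1^\infty\lam^{\nu-n-1}h(\sqrt\lam)d\lam<\infty$, and set
\[
h_n(s)=s^n\int_1^\infty\frac{\lam^{\nu-n}h(\sqrt\lam)}{\lam+s}d\lam .
\]
Then there is a real entire function $g$ such that, as $|z|\to\infty$ in any nonreal sector,
\be\label{eq:m}
m(z)-g(z)=m_l(z)+\int_1^\infty\partial_\lam S_n(z,\lam)\,\rho_l(\lam)L(\sqrt\lam)\,d\lam+o\big(h_n(|z|)\big).
\ee
The integral in \eqref{eq:m} is $O(h_n(|z|))$.
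\end{theorem}

\begin{remark}
If $h\to0$, then $h_n(|z|)=o(|m_l(z)|)$, so Theorems~\ref{th:main} and~\ref{th:m} contain \eqref{eq:kt}. If $h(k)=k^{-\gam}$, then $h_n(s)$ is of order $s^{\nu-\gam/2}$, with an extra factor $\log s$ when $\nu-\gam/2\in\N_0$.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We first invert the transform \eqref{eq:L} and then linearize the Jost function. Next we show that cutting off the potential has little effect on $\rho$, and finally we combine these results. In this section the constants implied by $\lesssim$ depend only on $l$. We write $\hat f(\omega)=\int f(x)\E^{-\I\omega x}dx$. The letter $p$ stands for a smooth function supported in $[\frac14,4]$.

\subsection{Inversion of the linear term}

The identity \eqref{eq:bateman} below is a version of an inversion formula of Bateman (cf.\ \cite[Chap.~VIII]{tit}).

\begin{lemma}\label{lem:inv}
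Let $a\in L^1(0,\infty)$ be arbitrary, and define $L$ and $L^*$ by \eqref{eq:L} and \eqref{eq:Lstar}. Then for all $r,k>0$ and $\omega\in\R$,
\be\label{eq:inv}
\Big|\int_0^\infty a(x)p(x/r)\E^{-\I\omega x}dx\Big|\lesssim\|p\|_{C^3}\,L^*(k)\,(1+kr+r|\omega|).
\ee
\end{lemma}

\begin{proof}
Assume $\|p\|_{C^3}=1$. Put $\beta=r\omega$, $f(x)=xp(x)\E^{-\I\beta x}$, $\Theta(s)=sJ_\mu(s)^2$, and
\[
f^\sharp(\xi)=\int_0^\infty f'(x)\Theta(\xi x)\,dx .
\]
For $\xi\le1$, one integration by parts and \eqref{eq:small} give $|f^\sharp(\xi)|\lesssim\xi$. For $\xi\ge1$ we insert the expansion of $\Theta$ from \eqref{eq:large}. The constant term contributes nothing. Integrating by parts once in the second term and twice in the oscillating term, we obtain
\[
|f^\sharp(\xi)|\lesssim\frac1{\xi^2}+\frac{1+|\beta|}{(1+|2\xi-|\beta||)^2}.
\]
Consequently,
\be\label{eq:fsharp}
\int_0^\infty|f^\sharp(\xi)|\,d\xi\lesssim1+|\beta|,\qquad \int_0^\infty|f^\sharp(\xi)|\frac{d\xi}{\xi}\lesssim1 .
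\ee
For $1<\re z<2$, Fubini's theorem and \eqref{eq:mel1} give
\[
\int_0^\infty\xi^{-z}f^\sharp(\xi)d\xi=-\frac{\Gamma(\frac{z+1}2)\Gamma(\mu+1-\frac z2)}{\sqrt\pi\,\Gamma(\frac z2)\Gamma(\mu+\frac z2)}\int_0^\infty f(x)x^{z-2}dx .
\]
By analyticity this remains true for $0<\re z<1$, where \eqref{eq:mel2} converges absolutely. Multiplying the two formulas, we see that the continuous functions on the two sides of
\be\label{eq:bateman}
\int_0^\infty f^\sharp(\xi)Z(\xi x)\,d\xi=-\frac\mu2\,\frac{f(x)}{x}
\ee
have the same Mellin transform. Hence they are equal. It follows that the integral in \eqref{eq:inv} equals $-\mu^{-1}\int_0^\infty f^\sharp(\xi)L(\xi/r)d\xi$. Now use $|L(\xi/r)|\le L^*(k)(1+kr/\xi)$ and \eqref{eq:fsharp}.
\end{proof}

\subsection{Linearization of the Jost function}

Introduce
\be\label{eq:APD}
A=2j_1j_2,\qquad D=2y_1y_2,\qquad G=A+D,\qquad P=-(j_1y_2+j_2y_1).
\ee
By scaling it will be enough to study the Jost function at $k=1$. The point of the next lemma is that the error is linear in $\eta$.

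\begin{lemma}\label{lem:jost}
There is $\delta_0=\delta_0(l)\in(0,1)$ with the following property. Let $a$ be real and locally absolutely continuous on $(0,\infty)$, and let it vanish for large $x$. Suppose that $\ti q=a'+(2\nu+1)a/x+a^2$ satisfies \eqref{q:hyp}. Suppose also that, for some $0<\delta\le\delta_0$ and $\eta>0$, we have $\int_0^\infty x|a'|dx\le\delta$ and
\be\label{eq:H}
\Big|\int_0^\infty a(x)p(x/r)\E^{-\I\omega x}dx\Big|\le\eta\,\|p\|_{C^3}(1+r+r|\omega|)
\ee
for all $p$, $r$, and $\omega$. Then the Jost function of $\ti q$ satisfies
\[
\Big|\log|F(1)|-\int_0^\infty aP\,dx\Big|\lesssim\delta\eta .
\]
\end{lemma}

\begin{proof}
Set $M=\sqrt{\delta\eta}$, $\vk(x)=\min(1,x)^{2\mu}$, and
\[
v_1(x)=\int_0^xaA\,dt,\qquad \mathcal G(x)=\int_x^\infty aG\,dt .
\]
The function $\bar a(x)=\int_x^\infty|a'|dt$ is a nonincreasing majorant of $|a|$ with $\int_0^\infty\bar a\,dx\le\delta$. We begin by proving the four estimates
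\begin{align}
|v_1(\infty)|&\lesssim M, & \int_0^\infty|a|\Big(\frac{v_1}{\vk}\Big)^2dx&\lesssim\delta M^2,\label{eq:four1}\\
|\mathcal G(x)|&\lesssim M\max(1,x^{1-2\mu}), & \Big|\int_0^\infty aGv_1\,dx\Big|&\lesssim M^2.\label{eq:four2}
\end{align}

\emph{(i) Fourier bounds.} Let $f=a\,p(\cdot/r)$ with $\|p\|_{C^3}\le1$. Since $\|f\|_1+r\|f'\|_1\lesssim\delta$, we have $|\hat f(\omega)|\lesssim\delta/(1+r|\omega|)$. We combine this with \eqref{eq:H}. Put $\eps=\sqrt{\eta/\delta}$, $\Pi(t)=\min(t,1/t)$, and $\Omega_r(\omega)=(r^{-1}+|\omega|)^{-1}$. Then
\be\label{eq:E}
|\hat f(\omega)|\lesssim ME_r(\omega),\qquad
E_r(\omega)=\begin{cases}\Omega_r(\omega)^{1/2},& r>1\text{ and }|\omega|<1,\\ \Pi\big(\eps(1+r|\omega|)\big),&\text{otherwise.}\end{cases}
\ee
In the first case we took the geometric mean of the two bounds. In the second we took their minimum and used $1+r+r|\omega|\le2(1+r|\omega|)$. We have $E_r\le\sqrt r$ in the first case and $E_r\le1$ in the second. Moreover, since $\int_0^\infty\Pi(t)\,dt/t=2$,
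\be\label{eq:Eint}
\int_\R E_r\Omega_r\,d\omega\lesssim1+\sqrt r .
\ee

Fix a nonnegative $\chi\in C_c^\infty(\frac12,2)$ with $\sum_r\chi(x/r)=1$ for $x>0$, where from now on $r$ runs through $2^{\mathbb Z}$. Let
\[
A_r=aA\,\chi(\cdot/r),\qquad A_r^*=A_{r/2}+A_r+A_{2r},\qquad G_r=aG\,\chi(\cdot/r).
\]
By \eqref{eq:E}, \eqref{eq:small}, and \eqref{eq:large},
\begin{align*}
|\hat A_r|+|\hat A_r^*|&\lesssim M\begin{cases}r^{2\mu}E_r(\omega),&r\le1,\\ E_r(\omega-2)+E_r(\omega+2)+r^{-1}E_r(\omega),&r>1,\end{cases}\\
|\hat G_r|&\lesssim M\begin{cases}r^{1-2\mu}E_r(\omega),&r\le1,\\ r^{-1}E_r(\omega),&r>1.\end{cases}
\end{align*}
Let $\gam_r=r^{1-2\mu}$ for $r\le1$ and $\gam_r=r^{-1/2}$ for $r>1$, and let $X=\{\omega:1<|\omega|<3\}$. Using \eqref{eq:Eint} we get
\be\label{eq:AG}
|\hat A_r^*|\lesssim M\vk(r)(1+\sqrt r\,\one_X),\qquad
\int_\R|\hat G_r|\Omega_r\,d\omega+\sqrt r\,\sup_X|\hat G_r|\lesssim M\gam_r .
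\ee
Furthermore, $|\hat A_r(0)|\lesssim Mr^{2\mu}$ for $r\le1$, and $|\hat A_r(0)|\lesssim M\big(\Pi(\eps(1+2r))+r^{-1/2}\big)$ for $r>1$. These bounds are summable over dyadic $r$, uniformly in $\eps$. Hence $|v_1(\infty)|\lesssim M$, and for $x\in[r/2,2r]$,
\be\label{eq:v1}
v_1(x)=c_r+\int_0^xA_r^*\,dt,\qquad c_r=\sum_{r'\le r/4}\hat A_{r'}(0),\qquad |c_r|\lesssim M\vk(r).
\ee

\emph{(ii) The remaining three estimates.} If $f$ is supported in $[0,4r]$, then on this interval $\int_0^xf\,dt=(f*\one_{[0,4r]})(x)$. The Fourier transform of $\one_{[0,4r]}$ is bounded by $6\Omega_r$. Thus Fourier inversion, Plancherel's theorem, and \eqref{eq:AG} give
\begin{align*}
\sup_x\Big|\int_0^xG_r\,dt\Big|&\lesssim\int_\R|\hat G_r|\Omega_r\,d\omega\lesssim M\gam_r,\\
\int_0^{4r}\Big|\int_0^xA_r^*\,dt\Big|^2dx&\lesssim\int_\R|\hat A_r^*|^2\Omega_r^2\,d\omega\lesssim rM^2\vk(r)^2,\\
\Big|\int_0^\infty G_r(x)\int_0^xA_r^*\,dt\,dx\Big|&\lesssim\int_\R|\hat G_r||\hat A_r^*|\Omega_r\,d\omega\lesssim M^2\vk(r)\gam_r .
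\end{align*}
Summing the first line over $r>x/2$ gives the bound for $\mathcal G$. The second line and \eqref{eq:v1} give
\[
\int_0^\infty|a|\Big(\frac{v_1}\vk\Big)^2dx\lesssim M^2\sum_r r\bar a(r)\le2\delta M^2 .
\]
The first and third lines, together with \eqref{eq:v1}, give
\[
\Big|\int_0^\infty aGv_1\,dx\Big|\lesssim M^2\sum_r\vk(r)\gam_r=M^2\sum_r\min(r,r^{-1/2})\lesssim M^2 .
\]
This proves \eqref{eq:four1} and \eqref{eq:four2}.

\emph{(iii) The Riccati equation.} Let $U=(l+1)/x+a$, so that $U'+U^2=l(l+1)/x^2+\ti q$. If
\[
u_1'=Uu_1-u_2,\qquad u_2'=u_1-Uu_2,
\]
then $u_1$ solves the Schr\"odinger equation for $\ti q$ at energy $1$. For $a=0$ this system has the solutions $(j_1,j_2)$ and $(y_1,y_2)$, and $j_2y_1-j_1y_2=1$. The substitution $u_i=\alpha j_i+\beta y_i$ therefore turns it into
\[
\alpha'=a(P\alpha-D\beta),\qquad \beta'=a(A\alpha-P\beta).
\]
We have $|A|\lesssim\vk$, $|P|\lesssim1$, and $|D|\vk\lesssim1$, and $\vk$ is nondecreasing. So, for small $\delta_0$, the contraction principle yields a solution with $\alpha(0)=1$, $|\alpha-1|\le\frac12$, and $|\beta|\lesssim\delta\vk$. For this solution $u_1/j_1\to1$ as $x\to0$, that is, $u_1=C_l\phi(1,\cdot)$.

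The quotient $v=\beta/\alpha$ satisfies $|v|\lesssim\delta\vk$ and
\[
v'=a(A-2Pv+Dv^2),\qquad(\log\alpha)'=a(P+Av-Gv).
\]
By (d),
\be\label{eq:logF}
\log|F(1)|-\int_0^\infty aP\,dx=\frac12\log\big(1+v(\infty)^2\big)+\int_0^\infty aAv\,dx-\int_0^\infty aGv\,dx .
\ee
Let $v_2=v-v_1$ and $I=\int_0^\infty|av|\vk^{-1}dx$. Then $|v_2'|\lesssim|av|$, and hence $|v_2|\lesssim I\vk$. From \eqref{eq:four1} and the Cauchy--Schwarz inequality we get $I\lesssim\delta M+\delta I$. Thus $I\lesssim\delta M$ if $\delta_0$ is small. Using \eqref{eq:four1} again, we obtain $|v(\infty)|\lesssim M$ and $\int_0^\infty|a|v^2dx\lesssim\delta M^2$. Since $aA=v'-v_2'$,
\[
\Big|\int_0^\infty aAv\,dx\Big|\le\frac12v(\infty)^2+\int_0^\infty|v_2'v|\,dx\lesssim M^2 .
\]
Finally, $\mathcal Gv_2$ vanishes at $0$ and at $\infty$, so that
\[
\Big|\int_0^\infty aGv\,dx\Big|=\Big|\int_0^\infty aGv_1\,dx+\int_0^\infty\mathcal Gv_2'\,dx\Big|\lesssim M^2+MI\lesssim M^2
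\]
by \eqref{eq:four2}. Hence each term on the right of \eqref{eq:logF} is $\lesssim M^2=\delta\eta$.
\end{proof}

\subsection{Cutting off the potential}

Here we follow the Fourier Tauberian method of Levitan and Marchenko \cite{lev,mar}.

\begin{lemma}\label{lem:loc}
Let $\ti q$ be a cut-off potential which agrees with $q$ on $(0,d)$, where $0<d<b$, and let $\ti\rho$ be its spectral function. Then
\[
\limsup_{k\to\infty}\frac{k\,|\rho(k^2)-\ti\rho(k^2)|}{\rho_l(k^2)}\le\frac{\pi\mu}{d}.
\]
If $q$ is also a cut-off potential, the upper limit is zero.
\end{lemma}

\begin{proof}
Let $\ti H$ be the operator with potential $\ti q$. Its wave equation has propagation speed at most $1$. Indeed, let $f_1,f_2\in C_c^\infty(0,\infty)$ have supports at distance $T$. By (d),
\[
\int_0^\infty\E^{-\kappa t}\big\langle f_2,\cos(t\sqrt{\ti H})f_1\big\rangle dt=\kappa\big\langle f_2,(\ti H+\kappa^2)^{-1}f_1\big\rangle=O(\E^{-\kappa T}).
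\]
This forces the integrand to vanish for $0\le t\le T$ (see \cite[App.~2]{sim}).

Choose a nonnegative $f_\eps\in C_c^\infty(0,\eps)$ with $\int f_\eps x^{l+1}dx=1$, and put $\Psi_\eps(\lam)=\int f_\eps(x)\phi(\lam,x)dx$. For $|t|<d-\eps$ the function $\cos(t\sqrt{\ti H})f_\eps$ is supported in $[0,d)$. Its transform in (a) is therefore entire, and it is the same for $H$ and $\ti H$. It equals $\cos(t\sqrt\lam)\Psi_\eps(\lam)$ almost everywhere with respect to $d\ti\rho$, hence everywhere. Parseval's identity for the two operators and $\cos2s=2\cos^2s-1$ now give
\be\label{eq:cos}
\int_\R\cos(t\sqrt\lam)\Psi_\eps^2\,d\rho=\int_\R\cos(t\sqrt\lam)\Psi_\eps^2\,d\ti\rho,\qquad|t|<2d-2\eps,
\ee
with absolutely convergent integrals. For $\eps<c$ and $\lam\le0$, Sturm comparison gives $\Psi_\eps(\lam)\ge\Psi_\eps(0)>0$. Hence $\int_{(-\infty,0)}\cosh(t\sqrt{-\lam})d\rho<\infty$ for all $|t|<2d$.

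Integrate \eqref{eq:cos} against a function in $C_c^\infty(-2d,2d)$ and let $\eps\to0$. We have $\Psi_\eps\to1$ pointwise and $|\Psi_\eps|\le C\E^{\eps|\im\sqrt\lam|}$ by (b), so dominated convergence applies. Set $\sigma(k)=\operatorname{sgn}(k)(\rho(k^2)-\rho(0-))$ and define $\ti\sigma$ in the same way. We have shown that, on $(-2d,2d)$, the Fourier transform of $d(\sigma-\ti\sigma)$ is the smooth function
\[
-2\int_{(-\infty,0)}\cosh(t\sqrt{-\lam})\,d(\rho-\ti\rho)(\lam).
\]
By (d), $\ti\sigma'(k)\sim2\mu\rho_l(k^2)/k=2\pi^{-1}C_l^2k^{2l+2}$. Both claims now follow from Lemma~\ref{lem:tauber} with $T=2d$.
\end{proof}

\subsection{Conclusion of the proof}

Lemma~\ref{lem:loc} applies to the pair $\rho,\rho_d$ for every $d<b$, and it shows that $\rho_d(k^2)-\rho_c(k^2)=o(\rho_l(k^2)/k)$. Letting $d\to b$ proves \eqref{eq:R}. If $b$ is regular, then by (b) the jump of $\rho$ at a large eigenvalue $k^2$ is
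\[
\Big(\int_0^b\phi(k^2,x)^2dx\Big)^{-1}\sim\frac{2C_l^2k^{2l+2}}{b}=\frac{2\pi\mu}{bk}\,\rho_l(k^2).
\]
Since $\rho_c$ is continuous on $(0,\infty)$, equality holds in \eqref{eq:R}.

To prove \eqref{eq:main}, fix a smooth function $\vartheta$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Given $\delta\in(0,\delta_0]$, choose $d<c/2$ so small that $\ti a=a\,\vartheta(\cdot/d)$ satisfies $\int_0^\infty x|\ti a'|dx\le\delta$. Then $\ti q=\ti a'+(2\nu+1)\ti a/x+\ti a^2$ is a cut-off potential which agrees with $q$ on $(0,d)$. Let $F$ and $\ti\rho$ be its Jost function and its spectral function, and let $\ti L$ be the transform \eqref{eq:L} of $\ti a$. One integration by parts, using \eqref{eq:large}, gives $\ti L(k)=L(k)+O_\delta(k^{-2})$. Here and below a subscript indicates that a constant may depend on $\delta$ and $q$.

We have $\|p\,\vartheta(r\,\cdot/d)\|_{C^3}\lesssim\|p\|_{C^3}$, because the product vanishes for $r>8d$. So, by Lemma~\ref{lem:inv} applied to $a$, the function $k^{-1}\ti a(\cdot/k)$ satisfies \eqref{eq:H} with $\eta\lesssim L^*(k)$. The integral $\int x|\ti a'|dx$ is invariant under this scaling. Lemma~\ref{lem:jost} now yields
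\be\label{eq:Lam}
\big|\log|F(k)|-\Lambda(k)\big|\lesssim\delta L^*(k),\qquad\Lambda(k)=\int_0^\infty\ti a(x)P(kx)dx .
\ee

In order to exponentiate, we need a bound for $\Lambda^2$. By \eqref{eq:rec} and an integration by parts,
\be\label{eq:avg}
k^{2\mu}\ti L(k)=4\mu\int_0^kt^{2\mu-1}\Lambda(t)dt,\qquad |k\Lambda'(k)|=\Big|\int_0^\infty(x\ti a)'P(kx)dx\Big|\lesssim\delta .
\ee
Take $k_0$ so large that $|\ti L(k)|\le2L^*(k)\le\delta$ for $k\ge k_0$. Integrating $t^{2\mu-1}\Lambda(t)$ over $[k,k+sk]$ with $0<s\le1$, we find $|\Lambda(k)|\lesssim L^*(k)/s+\delta s$. The choice $s=\sqrt{L^*(k)/\delta}$ gives $\Lambda(k)^2\lesssim\delta L^*(k)$. Hence, by \eqref{eq:Lam},
\[
\big||F(k)|^{-2}-1+2\Lambda(k)\big|\lesssim\delta L^*(k),\qquad k\ge k_0 .
\]
We integrate this against $d\rho_l(k^2)$ and use (d) and \eqref{eq:avg}. Since $kL^*(k)$ is nondecreasing, we have $\int_0^kt^{2\mu-1}L^*(t)dt\le k^{2\mu}L^*(k)$. Therefore
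\[
\Big|\frac{\ti\rho(k^2)}{\rho_l(k^2)}-1+L(k)\Big|\lesssim\delta L^*(k)+O_\delta(k^{-2}).
\]
By Lemma~\ref{lem:loc}, replacing $\ti\rho$ by $\rho_c$ changes the left side by $o(1/k)$. As $L^*(k)\ge1/k$ and $\delta$ is arbitrary, we conclude that
\be\label{eq:rhoc}
\frac{\rho_c(k^2)}{\rho_l(k^2)}=1-L(k)+o(L^*(k)),
\ee
which is \eqref{eq:main}.

It remains to prove \eqref{eq:iff}. If $L=O(h)$, then $L^*=O(h)$, and the left side of \eqref{eq:iff} follows from \eqref{eq:main} and \eqref{eq:R}. Conversely, assume the left side. Then \eqref{eq:main} gives $|L(\xi)|\le Ch(\xi)+\frac12L^*(\xi)$ for large $\xi$. Every rate satisfies $\min(1,\xi/k)h(\xi)\le h(k)$, and this applies to $L^*$ as well. Bounded values of $\xi$ contribute $O(1/k)$ to \eqref{eq:Lstar}. Hence $L^*(k)\le C'h(k)+\frac12L^*(k)$. Since $L^*(k)$ is finite, $L^*=O(h)$. \qed

\section{Conditions on the potential}\label{sec:q}

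From now on constants may depend on $q$. For $r\le c/4$ we put
\[
\delta(r)=\int_{r/4}^{4r}\big(|a|+x|a'|\big)dx .
\]
The sum of $\delta(r)$ over dyadic $r$ is finite.

\subsection{Proof of Theorem~\ref{th:sharp}}

Let
\[
a_0(x)=x^{-2\nu-1}\int_0^xt^{2\nu+1}q(t)dt,\qquad 0<x<c,
\]
and let $a_0=0$ elsewhere. As before, $a_0,\,xa_0'\in L^1(0,c)$. Insert $xq=xa_0'+(2\nu+1)a_0$ into \eqref{eq:B}, integrate by parts, and use \eqref{eq:rec}. The boundary term at $0$ vanishes by \eqref{q:hyp}, and the one at $c$ is $O(k^{-2})$. Thus
\be\label{eq:Ba0}
B(k)=2\int_0^\infty a_0(x)Z(kx)dx+O(k^{-2}).
\ee
The same computation, starting from the second formula in \eqref{eq:a}, gives
\be\label{eq:BL}
B(k)=L(k)+\int_0^cxa(x)^2K(kx)dx+O(k^{-2}).
\ee
The function $sK(s)$ is bounded and tends to $0$ at infinity. So, if $a\in L^2$, then $B-L=o(1/k)$. In view of Theorem~\ref{th:main}, it therefore suffices to show that each of the conditions $L=O(1/k)$ and $B=O(1/k)$ implies $a\in L^2$.

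Suppose $L=O(1/k)$, so that $L^*=O(1/k)$. Let $f=a\chi(\cdot/r)$ with $r\le c/4$ and $\chi$ as in the proof of Lemma~\ref{lem:jost}. Letting $k\to\infty$ in \eqref{eq:inv} gives $|\hat f(\omega)|\le Cr$. Integration by parts gives $|\hat f(\omega)|\le C\delta(r)/(r|\omega|)$. Hence
\[
\|f\|_2^2\le C\int_\R\min\Big(r,\frac{\delta(r)}{r|\omega|}\Big)^2d\omega=4C\delta(r).
\]
Summing over dyadic $r$ shows that $a\in L^2$.

Now suppose $B=O(1/k)$. By \eqref{eq:Ba0} the same argument applies to $a_0$, so $a_0\in L^2$. Integrating by parts in \eqref{eq:a} and using that $xw'$ is bounded, we get
\[
|w'(x)-a_0(x)w(x)|=x^{-2\nu-1}\Big|\int_0^xt^{2\nu+1}a_0w'\,dt\Big|\le\frac Cx\int_0^x|a_0|\,dt .
\]
By Hardy's inequality $w'\in L^2(0,c)$, and thus $a\in L^2$. \qed

\subsection{Potentials of one sign}

Set
\[
Q(x)=\begin{cases}\int_0^xt|q(t)|\,dt,&l>-\frac12,\\ \int_0^xt|q(t)|\log(\E x/t)\,dt,&l=-\frac12.\end{cases}
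\]

\begin{corollary}\label{cor:sign}
Suppose $q$ satisfies \eqref{q:hyp}, and let $h$ be a rate. If $Q(x)=O(h(1/x))$ as $x\to0$, then $\rho(k^2)=\rho_l(k^2)(1+O(h(k)))$. If $q$ does not change sign near $0$, the converse is also true.
\end{corollary}

\begin{proof}
We first claim that
\be\label{eq:dyad}
\delta(r)=O(h(1/r))\quad\Longrightarrow\quad L(k)=2\int_0^{1/k}a\,dx+O(h(k)).
\ee
Split the integral \eqref{eq:L} at the points $r=2^j/k$. For $j<0$, replacing $Z$ by $1$ on $(r,2r)$ causes an error $O(2^j\delta(r))$ by \eqref{eq:small}. For $j\ge0$ and $r\le c/4$, the interval $(r,2r)$ contributes $O(4^{-j}\delta(r))$ by \eqref{eq:large} and one integration by parts. The rest contributes $O(k^{-2})$. Since $h(1/r)\le\max(1,2^j)h(k)$, the claim follows.

By \eqref{eq:a} and Fubini's theorem, $\int_0^x(|a|+t|a'|)dt\le CQ(x)$. Together with \eqref{eq:dyad} and \eqref{eq:iff} this proves the first assertion.

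For the converse we have $L^*=O(h)$, and $a$ has one sign near $0$. Lemma~\ref{lem:inv} with $\omega=0$ and $k=1/r$ gives $\int_r^{2r}|a|dx=O(h(1/r))$. By \eqref{eq:a},
\be\label{eq:shell}
\int_{r/2}^rt|q|\,dt\le C\int_r^{2r}|a|\,dx,\qquad Q(r)\le C\int_0^{2r}|a|\,dx
\ee
for small $r$. The first inequality and $x|a'|\le x|q|+C|a|$ show that $\delta(r)=O(h(1/r))$. Then \eqref{eq:dyad} yields $\int_0^{1/k}|a|dx=O(h(k))$, and the second inequality completes the proof.
\end{proof}

Within the class \eqref{q:hyp}, $Q$ can tend to zero arbitrarily slowly. Hence no rate $h\to0$ is valid for the whole class. For $q$ of one sign near $0$, the sharp law \eqref{eq:sharp} holds precisely when $\int_0^xt|q|dt=O(x)$. This condition admits the Coulomb potential. By H\"older's inequality, it is weaker than the radial forms of the conditions in \cite{fs,hz}.

\subsection{Examples}

\begin{remark}
Let $q(x)=\kappa x^{\gam-2}$ near $0$, with $\kappa\ne0$ and $0<\gam\le1$. Then $a=\frac{\kappa}{2\nu+\gam}x^{\gam-1}+a_1$, where $|a_1|+x|a_1'|=O(x^{2\gam-1})$. The dyadic splitting used above shows that $a_1$ contributes $o(k^{-\gam})$ to $L$. By \eqref{eq:mel2},
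\[
L(k)\sim\frac{\sqrt\pi\,\mu\kappa}{2\nu+\gam}\,\frac{\Gamma(\frac\gam2)\Gamma(\mu+\frac\gam2)}{\Gamma(\frac{\gam+1}2)\Gamma(\mu+1-\frac\gam2)}\,k^{-\gam}.
\]
In particular, a Coulomb singularity on the half line gives
\[
\rho(\lam)=\rho_l(\lam)-\frac{C_l^2\kappa}{2l+2}\lam^{l+1}+o(\lam^{l+1}),
\]
whatever the behavior of $q$ away from $0$.
\end{remark}

\begin{remark}
Let $q(x)=x^{-\beta}\sin(1/x)$ with $1<\beta<2$. Then $a_0(x)=O(x^{2-\beta})$. Since $Z(s)=O(1/s)$, formula \eqref{eq:Ba0} gives $B=O(1/k)$. So \eqref{eq:sharp} holds for $q$, while by Corollary~\ref{cor:sign} it fails for $|q|$.
\end{remark}

\begin{remark}\label{rem:nonlin}
For $h(k)=k^{-\gam}$ with $0<\gam<1$, the equivalence \eqref{eq:iff} becomes false if $L$ is replaced by $B$. Take a nonzero real $\psi\in C_c^\infty(0,1)$ with mean zero. Put $r_j=2^{-j}c$ and $\eps_j=r_j^{\gam/(2-\gam)}$, and let
\[
a(x)=\sum_{j\ge1}\frac{1}{j^3r_j}\,\psi\Big(\frac{x-r_j}{\eps_jr_j}\Big).
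\]
The potential defined by the second formula in \eqref{eq:a} satisfies \eqref{q:hyp}. Since $|Z(s)|+|Z'(s)|=O(1/s)$, the $j$th term contributes
\[
O\big(j^{-3}\eps_j^2\min\big(1,(k\eps_jr_j)^{-1}\big)\big)=O(j^{-3}k^{-\gam})
\]
to $L$. Thus $L=O(k^{-\gam})$. Suppose that $B=O(k^{-\gam})$ as well. By \eqref{eq:BL} the same would hold for the term \eqref{eq:B} of the nonnegative potential $a^2$. Applying \eqref{eq:Ba0} and Lemma~\ref{lem:inv} to this potential, as in the proof of Corollary~\ref{cor:sign}, we would get $\int_{r_j}^{2r_j}xa^2dx=O(r_j^\gam)$. But this integral is of order $j^{-6}\eps_j$, a contradiction.
\end{remark}

\section{The singular Weyl function}\label{sec:m}

\begin{proof}[Proof of Theorem~\ref{th:m}]
The integral $\int_1^\infty\lam^{\nu-n}h(\sqrt\lam)d\lam$ diverges. For $n\ge1$ this follows from the minimality of $n$, and for $n=0$ from $h(k)\ge h(1)/k$. Hence $s^{1-n}h_n(s)\to\infty$, and terms of order $|z|^{n-1}$ are negligible in \eqref{eq:m}.

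By (c) we may replace $q$ by $q\one_{(0,c)}$, and thus $\rho$ by $\rho_c$. By \eqref{eq:rhoc},
\be\label{eq:Delta}
\Delta(\lam):=\rho_c(\lam)-\rho_l(\lam)=-\rho_l(\lam)L(\sqrt\lam)+o\big(\lam^{\nu+1}h(\sqrt\lam)\big).
\ee
Both measures have support bounded from below. So, for large $N\ge n$, (a) and an integration by parts show that, up to a real entire function,
\[
m(z)-m_l(z)=-\int_1^\infty\partial_\lam S_N(z,\lam)\Delta(\lam)d\lam+O(|z|^{-1}).
\]
The difference $\partial_\lam(S_N-S_n)$ is a polynomial in $z$ with real coefficients of order $O(\lam^{-n-2})$. By the choice of $n$ these coefficients are integrable against $\Delta$, so we can replace $N$ by $n$. In a nonreal sector,
\[
|\partial_\lam S_n(z,\lam)|\le\frac{C|z|^n}{\lam^{n+1}(\lam+|z|)}.
\]
This shows that the integral in \eqref{eq:m} is $O(h_n(|z|))$. Any bounded range of $\lam$ contributes $O(|z|^{n-1})$, so the error term in \eqref{eq:Delta} contributes $o(h_n(|z|))$.
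\end{proof}

\appendix

\section{A Tauberian lemma}

The constant in the next lemma comes from a one-sided form of Bohr's inequality (cf.\ H\"ormander \cite{hor}). We derive it from Beurling's extremal function \cite{vaa}: for each $T'>0$ there is an entire function $V$ of exponential type $T'$ such that $V'\in L^1(\R)$, $V\ge\one_{[0,\infty)}$ on $\R$, and $\int_\R(V-\one_{[0,\infty)})ds=\pi/T'$.

\begin{lemma}\label{lem:tauber}
Let $\sigma$ and $\ti\sigma$ be odd, nondecreasing, polynomially bounded functions on $\R$. Suppose that $\ti\sigma$ is locally absolutely continuous for large $k$, with $\ti\sigma'(k)\sim k^\beta$ for some $\beta>0$. If the Fourier transform of $d(\sigma-\ti\sigma)$ is smooth on $(-T,T)$, then
\[
\limsup_{k\to\infty}k^{-\beta}|\sigma(k)-\ti\sigma(k)|\le\frac\pi T .
\]
If $\sigma$ satisfies the same assumptions as $\ti\sigma$, the upper limit is zero.
\end{lemma}

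\begin{proof}
Let $\Delta=\sigma-\ti\sigma$, and let $\zeta$ denote any function with $\hat\zeta\in C_c^\infty(-T,T)$. Then $\zeta*d\Delta$ is a Schwartz function, so $\zeta*\Delta$ is bounded. Choosing $\zeta\ge\one_{[-1,1]}$, we see that $\sigma(k+1)-\sigma(k)=O((1+|k|)^\beta)$. Choosing $\int\zeta=1$, we then find that $\Delta-\zeta*\Delta$, and hence $\Delta$, is $O((1+|k|)^\beta)$.

Let $k_n\to\infty$ and $f_n(s)=k_n^{-\beta}\Delta(k_n+s)$. The function
\[
f_n(s)+k_n^{-\beta}\big(\ti\sigma(k_n+s)-\ti\sigma(k_n)\big)
\]
is nondecreasing in $s$, and its second summand tends to $s$. By Helly's theorem, a subsequence of $f_n$ converges everywhere to a bounded function $f$ for which $f(s)+s$ is nondecreasing. Since $|f_n(s)|\le C(1+|s|)^\beta$, dominated convergence gives $\zeta*f=0$ for every $\zeta$.

Take $T'<T$. Then $V'=V'*\zeta$ for a suitable $\zeta$, and so $V'*f=0$. Therefore
\[
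0\le\big(V-\one_{[0,\infty)}\big)*(ds+df)=\frac{\pi}{T'}+V'*f-f=\frac\pi{T'}-f
\]
almost everywhere. By monotonicity of $f(s)+s$ we have $f\le\pi/T'$ everywhere. The same argument applies to $-f(-s)$. Thus $|f(0)|\le\pi/T$, which proves the first claim. Under the additional assumption $f$ is constant, and $\zeta*f=0$ gives $f=0$.
\end{proof}

\section{Some facts on Bessel functions}

We write $\OO(s^\beta)$ for a smooth function whose $j$th derivative is $O(s^{\beta-j})$ for every $j\ge0$. Recall that $\Theta=sJ_\mu^2$, and that $Z$, $K$, $A$, $G$, $P$ were defined in \eqref{eq:L}, \eqref{eq:B}, and \eqref{eq:APD}. The series expansions \cite[\S\S10.2, 10.8]{dlmf} give, for $0<s\le4$,
\be\label{eq:small}
\begin{gathered}
\Theta=\OO(s^{2\mu+1}),\qquad Z=1+\OO(s),\\
A=\OO(s^{2\mu}),\qquad G=\OO(s^{1-2\mu}),\qquad P=\OO(1).
\end{gathered}
\ee
On the same interval, $K=O(1)$ if $\nu>0$ and $K=O(1+|\log s|)$ if $\nu=0$.

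For $s\ge\frac14$, Hankel's expansion \cite[\S10.17]{dlmf} reads
\[
j_1+\I y_1=\E^{\I(s-\nu\pi/2-\pi/4)}\Big(1+\frac{\I(4\nu^2-1)}{8s}+\OO(s^{-2})\Big).
\]
The same formula holds for $j_2+\I y_2$ with $\mu$ in place of $\nu$. Consequently,
\be\label{eq:large}
\begin{gathered}
\Theta=\frac1\pi+\OO(s^{-2})+\re\big(\E^{2\I s}\OO(1)\big),\qquad Z=\re\big(\E^{2\I s}\OO(s^{-1})\big),\\
G=\OO(s^{-1}),\qquad A=\frac G2+\re\big(\E^{2\I s}\OO(1)\big),\qquad P=O(1),\qquad K=O(s^{-2}).
\end{gathered}
\ee

The recurrence relations \cite[\S10.6]{dlmf} give
\[
s(J_\nu Y_\nu)'=2\nu J_\nu Y_\nu+\frac2\pi P,\qquad s(J_\mu Y_\mu)'=-2\mu J_\mu Y_\mu-\frac2\pi P,
\]
and therefore
\be\label{eq:rec}
(s^{2\mu}Z)'=2\mu s^{2\mu-1}P,\qquad 2\nu K-sK'=2Z .
\ee

Finally, the Weber--Schafheitlin integral \cite[(10.22.57)]{dlmf} yields
\begin{align}
\int_0^\infty s^{-z}\Theta(s)ds&=\frac{\Gamma(\frac{z-1}2)\Gamma(\mu+1-\frac z2)}{2\sqrt\pi\,\Gamma(\frac z2)\Gamma(\mu+\frac z2)},&&1<\re z<2,\label{eq:mel1}\\
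\int_0^\infty s^{z-1}Z(s)ds&=\frac{\sqrt\pi\,\mu}{2}\,\frac{\Gamma(\frac z2)\Gamma(\mu+\frac z2)}{\Gamma(\frac{z+1}2)\Gamma(\mu+1-\frac z2)},&&0<\re z<2.\label{eq:mel2}
\end{align}
For \eqref{eq:mel2} one uses $Y_\mu=(J_\mu\cos\mu\pi-J_{-\mu})/\sin\mu\pi$ and continuity in $\mu$. This integral converges absolutely for $0<\re z<1$. In the rest of the strip it converges as an improper integral, and the formula extends by analyticity.

\begin{thebibliography}{99}

\bibitem{ahm} S. Albeverio, R. Hryniv, and Ya. Mykytyuk, \emph{Inverse spectral problems for Bessel operators}, J. Differential Equations \textbf{241} (2007), 130--159.

\bibitem{ekt} J. Eckhardt, A. Kostenko, and G. Teschl, \emph{Spectral asymptotics for canonical systems}, J. Reine Angew. Math. \textbf{736} (2018), 285--315.

\bibitem{fs} R. L. Frank and J. Sabin, \emph{Sharp Weyl laws with singular potentials}, arXiv:2007.04284.

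\bibitem{hor} L. H\"ormander, \emph{A new proof and a generalization of an inequality of Bohr}, Math. Scand. \textbf{2} (1954), 33--45.

\bibitem{hz} X. Huang and C. Zhang, \emph{Pointwise Weyl laws for Schr\"odinger operators with singular potentials}, arXiv:2103.05531.

\bibitem{hz2} X. Huang and C. Zhang, \emph{Sharp pointwise Weyl laws for Schr\"odinger operators with singular potentials on flat tori}, arXiv:2109.13370.

\bibitem{kas} Y. Kasahara, \emph{Spectral function of Krein's and Kotani's string in the class $\Gamma$}, Proc. Japan Acad. Ser. A \textbf{88} (2012), 173--177.

\bibitem{kw} Y. Kasahara and S. Watanabe, \emph{Asymptotic behavior of spectral measures of Krein's and Kotani's strings}, Kyoto J. Math. \textbf{50} (2010), 623--644.

\bibitem{kst} A. Kostenko, A. Sakhnovich, and G. Teschl, \emph{Weyl--Titchmarsh theory for Schr\"odinger operators with strongly singular potentials}, Int. Math. Res. Not. \textbf{2012}, 1699--1747.

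\bibitem{kt} A. Kostenko and G. Teschl, \emph{Spectral asymptotics for perturbed spherical Schr\"odinger operators and applications to quantum scattering}, Comm. Math. Phys. \textbf{322} (2013), 255--275.

\bibitem{kot} S. Kotani, \emph{Krein's strings whose spectral functions are of polynomial growth}, arXiv:1304.6786.

\bibitem{lev} B. M. Levitan, \emph{On the asymptotic behavior of the spectral function of a self-adjoint differential equation of the second order and on expansion in eigenfunctions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{17} (1953), 331--364.

\bibitem{mar} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, rev. ed., Amer. Math. Soc., Providence, 2011.

\bibitem{dlmf} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, Cambridge, 2010.

\bibitem{sim} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. \textbf{150} (1999), 1029--1057.

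\bibitem{tit} E. C. Titchmarsh, \emph{Introduction to the Theory of Fourier Integrals}, 2nd ed., Clarendon Press, Oxford, 1948.

\bibitem{vaa} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. \textbf{12} (1985), 183--216.

\end{thebibliography}

\end{document}
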